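# Size-Independent Violation of Macrorealism in a Noisy Qubit Ensemble via Parity Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two consecutive parity measurements on $N$ qubits violate the no-disturbance condition of macrorealism by $1/4$. Braccini *et al.* found that this signal survives only if rotation errors, dephasing and coupling inhomogeneity all decrease with $N$, which limits their test to about 100 qubits. We remove these three requirements by changing the protocol. The two parity measurements now prepare and check a macroscopic superposition, and the optional measurement between them is a coarse reading of the magnetisation. In the same noise model, extended to single-qubit dephasing and thermal initial states, we derive an explicit lower bound on the violation that improves with $N$ at fixed noise. The bound can approach $1/2$, and a variant of the protocol approaches the algebraic maximum of 1. With a 1% spread of couplings, a lossy cavity and any amount of collective dephasing, the violation exceeds the earlier noiseless value for every ensemble of more than about 250 qubits. It also certifies an entanglement depth proportional to $N$. Energy relaxation lies outside both noise models and will still limit $N$ in an experiment.

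## I. Introduction

Whether a large object can be in a superposition of macroscopically distinct states is an experimental question. Leggett and Garg [1] made it precise through macrorealism (MR), the view that such an object always has definite macroscopic properties which can be found without affecting its later behaviour. The simplest consequence of MR is the No Disturbance Condition (NDC) [2,3]: an earlier measurement does not change the statistics of a later one.

Braccini *et al.* [4] proposed an NDC test based on two parity measurements of $N$ qubits coupled to a resonator. The ideal violation is $1/4$ for every $N$. However, their noise analysis requires a rotation error $\sigma_\phi\lesssim 1/(2\sqrt N)$, a dephasing rate $\gamma_s\lesssim\chi/N$, where $\chi$ is the dispersive coupling, and a relative coupling spread $\sigma_g/\langle g\rangle\lesssim1/(10N)$. They obtain maximum sizes of 41 to 110 qubits and interpret the loss of signal as a quantum-to-classical transition. A companion experiment reached 38 qubits [5]. This leaves a question: *do these imperfections make a large ensemble classical, or do they only defeat one way of testing it?*

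We show that they only defeat that test. The same interactions, arranged differently, give a larger violation with tolerances that do not depend on $N$. Moreover, this violation is possible only if a finite fraction of all the qubits are entangled with each other.

To our knowledge, no earlier test combines these properties. Large-spin violations that reach the algebraic maximum are known for evolution without decoherence [6]. Quantum nondemolition tests on atomic ensembles tolerate realistic noise [7], but they probe the projection noise, of order $\sqrt N$. Gallego and Dakić [8] obtain a violation for $N\to\infty$ at that same scale, with robustness to noise proved for one measurement and conjectured for sequences. Much coarser measurements can violate MR if the dynamics creates cat states [9], but such schemes have been found to be fragile under imprecise control [10]. Our intermediate measurement has a resolution of order $N$, and our bound holds at finite $N$ with all the noise sources acting together.

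Several ingredients come from earlier work. Preparing a cat state with one parity measurement and checking it with a second is the method of Brune *et al.* [11], here with the roles of atoms and field exchanged. Correlations between modular measurements were proposed as MR tests in Ref. [12]. A collective measurement is known to create macroscopic coherence even in mixed states [13,14]. Unequal couplings are known to be harmless when preparation and readout share them, provided single spins are not resolved [15], a condition that a parity measurement does not meet. The entanglement criterion adapts known links between disturbance, Fisher information and entanglement depth [16–18]. Our contributions are the protocol and the bounds that hold uniformly in $N$.

Sec. II presents the ideal protocol and Sec. III the main result, Eq. (10). Sec. IV bounds the disturbance of weakly entangled states. Sec. V treats the resonator of Ref. [4] and the limits of the model. The derivations are in the Appendices.

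## II. Ideal Protocol

### A. The No Disturbance Condition

Let $Q=\pm1$ be the final outcome. The labels "on" and "off" indicate whether an intermediate measurement is made, its result being ignored. The NDC reads

$$V=P_{\rm off}(+)-P_{\rm on}(+)=\tfrac12\,(C_{\rm off}-C_{\rm on})=0, \tag{1}$$

where $C=\langle Q\rangle$. Our $Q$ also uses a record taken before the choice between "on" and "off". This is allowed, since MR implies the NDC for each value of that record and hence on average.

### B. Collective Qubit-Light Interactions

We set $\hbar=1$ and $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$. On and off resonance, the qubits couple to a cavity mode $a$ through

$$H_R=\sum_{i=1}^N g_i\big(a\sigma_+^{(i)}+a^\dagger\sigma_-^{(i)}\big),\qquad H_I=\tfrac12\,a^\dagger a\sum_{i=1}^N\chi_i\,\sigma_z^{(i)}, \tag{2}$$

respectively, with $g_i>0$. As in the inhomogeneity analysis of Ref. [4], the cavity-mediated exchange between qubits is omitted from $H_I$ (see Sec. V).

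Write $\chi_i=\chi(1+\delta_i)$. Acting for a time $t_I=\pi/\chi$, the Hamiltonian $H_I$ rotates the cavity field by the angle

$$\Theta=\tfrac12\sum_i\theta_i\,\sigma_z^{(i)},\qquad \theta_i=\pi(1+\delta_i). \tag{3}$$

If all $\delta_i=0$, then $U=e^{-i\Theta}$ is the parity operator up to a constant phase. For a resonant interaction of duration $\tau$ we define

$$w_i=\frac{g_i}{\sum_jg_j},\qquad N_e=\frac1{\sum_iw_i^2},\qquad \lambda=\frac\tau2\sum_ig_i,\qquad \epsilon=\tau^2\sum_ig_i^2=\frac{4\lambda^2}{N_e}. \tag{4}$$

The effective number $N_e=N/(1+\sigma_g^2/\langle g\rangle^2)$ is close to $N$ in all cases considered here.

### C. Proposed Protocol

The protocol has four stages.

(i) *Preparation.* Each qubit is rotated from its ground state by $\phi=\pi/2$, so that it points along $+x$.

(ii) *First parity reading.* The cavity starts in a coherent state $|\alpha\rangle$ with $\alpha>0$, evolves under $H_I$ for a time $t_I$, and is measured by heterodyne detection. The result is a complex number $z_1$. For $\alpha\gg1$, this leaves the ensemble in an even or odd superposition of all qubits along $+x$ and all qubits along $-x$.

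(iii) *Optional magnetisation measurement.* In the "on" runs, the empty cavity is made resonant for a time $\tau$ and then read out. The two branches radiate fields of amplitude close to $\mp i\lambda$. This measures the transverse collective spin with resolution $N/(4\lambda)$, and removes about $\lambda^2$ of the $N/2$ excitations. We keep $\lambda$ of order one. In the "off" runs, the empty cavity stays detuned.

(iv) *Second parity reading.* Stage (ii) is repeated with result $z_2$, and the outcome is

$$Q=\operatorname{sign}\operatorname{Re}(z_1^*z_2). \tag{5}$$

Thus $Q=+1$ means that the two readings agree.

Let $\beta$ be the detected probe amplitude, which equals $\alpha$ in the absence of loss. Appendix A shows that

$$C_{\rm off}=1-e^{-\beta^2} \tag{6}$$

for every $N$, every state of the ensemble and every set of couplings. In the "on" runs the radiated field reveals the branch, and this erases the correlation. Appendices B and C give

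$$\Big|V-\tfrac12\big(1-e^{-\beta^2}\big)\big(1-e^{-2\lambda^2}\big)\Big|\le\epsilon\Big(1+\tfrac23\lambda^2\Big). \tag{7}$$

A few photons per stage therefore give $V\approx1/2$ at large $N$, twice the size-independent value of Ref. [4].

## III. Noise Analysis

In Ref. [4] a rotation separates the two parity measurements, and it converts phase errors into parity errors. Here there is no rotation after stage (i), so phase errors never change $\Theta$. They matter only if they destroy the transverse magnetisation, which requires an error of order one on a typical qubit.

We now specify the noise model. As in Ref. [4], detection is instantaneous and decoherence is neglected during the short resonant steps. Note that $\tau=2\lambda/(N\langle g\rangle)$ decreases with $N$.

### A. Rotation Errors

Qubit $i$ is rotated by an arbitrary angle $\phi_i$. We also allow a thermal product state before the rotation, in which the ground-state population of qubit $i$ exceeds its excited-state population by $p_i$. The bound below holds for each set of angles, so it can be averaged over run-to-run fluctuations.

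### B. Decoherence

The cavity decays at rate $\gamma_c$ and is detected with efficiency $\eta$, so that

$$\beta^2=\eta\,\alpha^2e^{-\pi\gamma_c/\chi}. \tag{8}$$

The collective dephasing of Ref. [4], with jump operator $\sqrt{\gamma_s}J_z$, is equivalent to a common random rotation about $z$ by an angle $\xi$. We allow any distribution of $\xi$. We also add independent, symmetrically distributed angles $\xi_i$ on the individual qubits, with $\langle\cos\xi_i\rangle=e^{-\Gamma_i}$ at the start of stage (iii).

### C. Inhomogeneous Coupling

The $g_i$ and $\delta_i$ are arbitrary and constant within a run. They need not be known individually. A systematic error in $t_I$ is included as a common shift of the $\delta_i$.

### D. Violation under Combined Noise

Apart from $\beta$ and $N_e$, the noise enters through two averages over the qubits,

$$m=\sum_iw_i\,p_i\,e^{-\Gamma_i}\sin\phi_i,\qquad \sigma_\chi^2=\sum_iw_i\,\delta_i^2 . \tag{9}$$

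For $\chi_i\propto g_i^2$ and a small spread, $\sigma_\chi\approx2\sigma_g/\langle g\rangle$.

Choose any integer $n_c\ge0$ such that $\mu=m-\tfrac12(\pi n_c\sigma_\chi)^2$ is positive. Let $q$ be the probability that a Poisson variable of mean $\alpha^2$ exceeds $n_c$. Our main result, derived in Appendices A–D, is

$$\boxed{\,V\ \ge\ \frac12\left[1-e^{-\beta^2}-\exp\!\left(-\frac{2\lambda^2\mu^2}{1+\epsilon}\right)\right]-\sqrt q-\epsilon\left(1+\frac23\lambda^2\right).} \tag{10}$$

The collective dephasing rate does not appear. The size appears only through $\epsilon=4\lambda^2/N_e$, so the bound increases with $N_e$ at fixed noise. For any fixed loss and any $m>0$, it can be brought arbitrarily close to $1/2$. One takes $\alpha$, $n_c$ and $\lambda$ large, and then needs only a large enough ensemble and $\sigma_\chi$ below a threshold independent of $N$.

As an example, take $\gamma_c=0.1\chi$, $\eta=1$, $\sigma_\chi=0.02$ (a 1% spread in $g_i$) and $m\ge0.9$. The last condition allows rotation errors of $0.2$ rad, 2% thermal excitation and 4% single-qubit dephasing at the same time. With $\alpha^2=4$, $\lambda^2=3$ and $n_c=12$, we have $\beta^2=2.92$, $\mu\geq0.615$ and $q=2.7\times10^{-4}$. Table I gives the resulting bound.

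| $N_e$ | $\ge125$ | $\ge250$ | $\ge1000$ | $\to\infty$ |
|---|---|---|---|---|
| Lower bound on $V$ | 0.10 | 0.25 | 0.36 | 0.40 |

*Table I. Equation (10) with all noise sources present. For the same coupling spread, the criterion of Ref. [4] allows $N\approx10$.*

The value $1/2$ reflects the two branches of the superposition. For an integer $d\ge2$, one can instead take $t_I=2\pi/(d\chi)$, which creates $d$ branches, and set $Q=+1$ when $|\arg(z_1^*z_2)|<\pi/d$. Appendix E shows that $V$ then comes arbitrarily close to $1-1/d$, again with tolerances independent of $N$. This equals the largest violation allowed for an ideal $d$-outcome projective measurement [19], and it tends to the algebraic maximum as $d$ grows.

## IV. Measurement-Induced Collapse and Classical Disturbances

A nonzero $V$ need not signal a macroscopic superposition. A parity measurement whose result is ignored acts as $\rho\mapsto\frac12(\rho+Z\rho Z)$, with $Z=\bigotimes_i\sigma_z^{(i)}$. The value $1/4$ of Refs. [4,5] is therefore reproduced if the first measurement is replaced by a coin toss that decides whether to rotate every qubit by $\pi$ about $z$. The ensemble then stays unentangled until the final readout, and the control runs at $\phi=0,\pi$ show no disturbance.

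Stage (iii) is too weak to allow such an explanation. Suppose that, for each $z_1$, the state entering it has entanglement depth at most $k$. This means that it is a mixture of pure states, each of which factorises into groups of at most $k$ qubits. Define the measurable angle

$$\mathcal A=\Big|\arcsin\sqrt{P_{\rm on}(-)}-\arcsin\sqrt{P_{\rm off}(-)}\Big|.$$

Appendix F shows that, for any final measurement,

$$V^2\le\mathcal A^2\le\frac{\lambda^2}{N_e}\Big[4+k\Big(1+\tfrac43\lambda^2\Big)\Big]. \tag{11}$$

The disturbance of every unentangled state thus vanishes as $N^{-1/2}$ or faster, while Eq. (10) stays finite. A violation of fixed size requires $k$ proportional to $N$.

For the noise of Table I, choosing $\lambda^2=1$ and $N_e\ge1000$ gives $P_{\rm off}(-)=0.027$ and $V\ge0.214$. Hence $\mathcal A\ge0.348$, which certifies $k\ge N_e/20$. Without noise, take $N,\beta\to\infty$ and then $\lambda\to0$. Equation (7) gives $\mathcal A/\lambda\to1$, so the certified fraction $k/N$ tends to one.

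Equation (11) assumes the form of $H_R$ and known values of $\lambda$ and $N_e$. It assumes nothing about how well the parity readings work. Like any NDC test, ours cannot exclude hidden-variable models in which the intermediate measurement is freely invasive [20].

## V. Discussion: Physical Implementation

In Ref. [4] the qubits lie at spacing $r_q$ around the antinode of a resonator of length $L_x=2$ cm. The variation of the mode along the line restricts that protocol to $N\lesssim0.6\,(L_x/r_q)^{2/3}$, where the criterion is $V\sim0.1$ with inhomogeneity as the only noise.

Under the same criterion, Eq. (10) allows the qubits to fill a quarter of the resonator (Appendix G). The admissible size is then $N=\lfloor L_x/4r_q\rfloor$, which is linear in $L_x/r_q$.

| | Superconducting qubits | Rydberg atoms | Spin qubits |
|---|---|---|---|
| $r_q$ (μm) | 35 | 23 | 7 |
| Limit on $N$ in Ref. [4] | 41 | 53 | 110 |
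| $N$ with $V>0.1$ by Eq. (10) | 142 | 217 | 714 |

*Table II. Ensemble sizes in the geometry of Ref. [4]. The last row is not optimised.*

These are statements about a model. Four effects lie outside it, as they lie outside the noise analysis of Ref. [4].

(a) *Relaxation.* Decay of each qubit at rate $\gamma_1$ during a run of length $T$ changes each probability by at most $N\gamma_1T$, and so lowers Eq. (10) by at most $2N\gamma_1T$. One decay flips the parity, so this dependence on $N$ is real.

(b) *Drift.* The two readings in a run must measure the same $\Theta$. Since $\Theta$ has a spread of order $\sqrt N$, the products $\chi_it_I$ must repeat to a relative accuracy of order $N^{-1/2}$ or better, although they need not be calibrated to that accuracy.

(c) *Exchange.* For two-level qubits at detuning $\Delta$, second-order perturbation theory also gives a term proportional to $G^\dagger G/\Delta$, with $G=\sum_ig_i\sigma_-^{(i)}$. For unequal couplings it does not commute with $\Theta$, and we have not proved Eq. (10) in its presence. An empty second mode with the same couplings and opposite detuning cancels it at that order.

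(d) *Validity of Eq. (2).* The dispersive limit requires a detuning large compared with the collective coupling, which grows with $N$. Also, the couplings of Ref. [4] give $\tau<1$ ns for Table II, so in practice they would be reduced during stage (iii). Only the products $g_i\tau$ enter the analysis.

## VI. Conclusions

A coarse magnetisation measurement placed between two parity readings violates the NDC by almost $1/2$, or by almost $1-1/d$ with $d$ branches. The violation survives fixed amounts of rotation error, dephasing, thermal excitation, cavity loss and coupling inhomogeneity for arbitrarily large $N$, and it certifies an entanglement depth proportional to $N$. These imperfections therefore do not by themselves force a quantum-to-classical transition. Extending the bound to unequal couplings with uncancelled exchange remains open.

## Appendix A: Noise as Random Rotations

On each eigenspace of $\Theta$, the probe stays coherent, with amplitude $\alpha e^{-\gamma_ct/2}e^{-i\Theta t/t_I}$. The loss of a photon at time $t$ multiplies the state by this amplitude, whose modulus does not depend on $\Theta$. Losses therefore form a Poisson process independent of the qubits, and each loss applies the product unitary $e^{-i\Theta t/t_I}$. A photon missed by the detector counts as a loss at $t=t_I$.

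The number $l$ of photons lost in stage (ii) is thus Poisson with mean $\alpha^2-\beta^2$. Together they apply $e^{-iu\Theta}$, with $0\le u\le l$. The remaining probe is $|\beta\rangle=\sum_nc_n|n\rangle$, with $c_n>0$, and it interacts without loss.

Let $s_i=+1$ or $-1$ according to whether qubit $i$ starts in its ground or excited state, so that $\langle s_i\rangle=p_i$. We condition on the losses and on $s_i$, $\xi$ and $\xi_i$. Rotations about $z$ commute with $H_I$. Those occurring before stage (iii) can be absorbed into a pure initial product state $\psi=\bigotimes_i\psi_i$, with

$$\langle\psi|\sigma_-^{(i)}|\psi\rangle=\tfrac12\,s_i\sin\phi_i\;e^{-i(\xi+\xi_i+u\theta_i)}. \tag{A1}$$

Those occurring after stage (iii) commute with $\Theta$ and do not affect $z_2$.

In an "off" run, $\Theta$ is conserved. For an eigenvalue $x$, the results $z_1$ and $z_2$ are independent with density $\pi^{-1}\exp(-|z-\beta e^{-ix}|^2)$. The combinations $z_\pm=(z_1\pm z_2)/\sqrt2$ are independent Gaussians of the same width, with means $\sqrt2\beta e^{-ix}$ and $0$. We have $Q=-1$ exactly when $|z_-|>|z_+|$. This has probability $\langle e^{-|z_+|^2}\rangle=\frac12e^{-\beta^2}$, the standard error rate of differential phase-shift keying. Equation (6) follows.

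## Appendix B: Reduction to a Single Probe Observable

Let $B=\tau\sum_ig_i\sigma_-^{(i)}$. Stage (iii) applies $W=e^{-i(Ba^\dagger+B^\dagger a)}$. From here on, $a$ refers to the field of stage (iii), and $|n\rangle$ to the first probe.

The result $z_1=z$ leaves the qubits in the unnormalised state $\pi^{-1/2}\sum_nc_n\langle z|n\rangle U^n\psi$. Given $z$ and a final eigenvalue $x$ of $\Theta$, the mean of $Q$ is $h(x+\arg z)$, where $h(x)=\operatorname{erf}(\beta\cos x)$. Hence, for fixed noise variables,

$$C_{\rm on}=\sum_{n,n'}c_nc_{n'}\int\frac{d^2z}{\pi}\langle n'|z\rangle\langle z|n\rangle\,\langle\psi,0|U^{-n'}W^\dagger h(\Theta+\arg z)WU^n|\psi,0\rangle. \tag{B1}$$

Define the probe observable

$$F=\int\frac{d^2z}{\pi}\,h(\arg z)\,|z\rangle\langle z|.$$

Since $|h|\le1$, we have $\|F\|\le1$. Since $h(x+\pi)=-h(x)$, the elements $F_{n'n}$ vanish unless $n-n'$ is odd.

The factor $\langle n'|z\rangle\langle z|n\rangle$ depends on the phase of $z$ through $e^{i(n'-n)\arg z}$. Shifting this phase by $-\Theta$ on each eigenspace gives

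$$\int\frac{d^2z}{\pi}\langle n'|z\rangle\langle z|n\rangle\,h(\Theta+\arg z)=F_{n'n}\,U^{n'-n}.$$

Inserting this in Eq. (B1), we obtain the exact expression

$$C_{\rm on}=\langle\Phi|F|\Phi\rangle,\qquad \Phi=\sum_nc_n|n\rangle\otimes U^{-n}WU^n|\psi,0\rangle. \tag{B2}$$

The operator $U^{-n}WU^n$ is $W$ with $B$ replaced by $B_n=\tau\sum_ig_ie^{-in\theta_i}\sigma_-^{(i)}$.

## Appendix C: Finite-Size Error

Let $b_n=\langle\psi|B_n|\psi\rangle$, so that $|b_n|\le\lambda$. Define

$$H=\sum_n|n\rangle\langle n|\otimes(B_na^\dagger+B_n^\dagger a),\qquad H_0=\sum_n|n\rangle\langle n|\otimes(b_na^\dagger+b_n^*a),$$

and $D=H-H_0$. For $0\le t\le1$, we compare

$$\Phi(t)=e^{-itH}|\beta,\psi,0\rangle,\qquad \Phi_0(t)=e^{-itH_0}|\beta,\psi,0\rangle=\sum_nc_n|n\rangle|\psi\rangle|{-itb_n}\rangle,$$

where the last factor is a coherent state. Then $\Phi=\Phi(1)$, and we write $\Phi_0=\Phi_0(1)$.

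Let $\mathcal S$ be the subspace in which the qubits are in the state $\psi$. Both $H_0$ and $F$ preserve it. We first show that, for $\Xi\in\mathcal S$,

$$D\Xi\perp\mathcal S,\qquad\|D\Xi\|^2\le\epsilon\big(\|\Xi\|^2+\|a\Xi\|^2\big). \tag{C1}$$

If qubit $i$ has excitation probability $f_i$, then $(\sigma_\mp-\langle\sigma_\mp\rangle)\psi_i=\kappa_i^\mp\psi_i^\perp$, with $|\kappa_i^-|=f_i$ and $|\kappa_i^+|=1-f_i$. The $i$-th term of $D$ therefore replaces $\psi_i$ by the orthogonal state $\psi_i^\perp$. The resulting $N$ vectors are orthogonal to $\mathcal S$ and to each other. The $i$-th has norm at most

$$\tau g_i\big[f_i\|a^\dagger\Xi\|+(1-f_i)\|a\Xi\|\big]\le\tau g_i\|a^\dagger\Xi\|.$$

Summing the squares proves Eq. (C1).

The difference $E(t)=\Phi(t)-\Phi_0(t)$ obeys the two Duhamel formulas

$$E(t)=-i\int_0^te^{-i(t-t')H}D\,\Phi_0(t')\,dt'=-i\int_0^te^{-i(t-t')H_0}D\,\Phi(t')\,dt'.$$

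The first formula, Eq. (C1) and the Cauchy–Schwarz inequality give

$$\|E(t)\|\le\int_0^t\sqrt{\epsilon(1+\lambda^2t'^2)}\,dt'\le t\sqrt{\epsilon\,(1+\lambda^2t^2/3)}. \tag{C2}$$

Next, let $\Xi(t)=e^{i(1-t)H_0}F\Phi_0$, which lies in $\mathcal S$ and has norm at most one. The operator $F$ commutes with $a$, and the exponential displaces $a$ by at most $\lambda(1-t)$. Hence $\|a\Xi(t)\|\le\lambda(2-t)$. The second Duhamel formula, together with $D\Xi(t)\perp\Phi_0(t)$, gives

$$\langle F\Phi_0|E(1)\rangle=-i\int_0^1\langle D\Xi(t)|E(t)\rangle\,dt.$$

Using Eqs. (C1) and (C2) and $2\sqrt{xy}\le x+y$, we find

$$2|\langle F\Phi_0|E(1)\rangle|\le\epsilon\int_0^1t\Big[2+\lambda^2(2-t)^2+\tfrac13\lambda^2t^2\Big]dt=\epsilon(1+\lambda^2).$$

Adding $|\langle E(1)|F|E(1)\rangle|\le\epsilon(1+\lambda^2/3)$ yields

$$\big|\langle\Phi|F|\Phi\rangle-\langle\Phi_0|F|\Phi_0\rangle\big|\le2\epsilon\Big(1+\tfrac23\lambda^2\Big). \tag{C3}$$

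In the ideal case, $b_n=(-1)^n\lambda$. Every nonzero $F_{n'n}$ is then multiplied by the overlap $e^{-2\lambda^2}$ of two opposite coherent states, so $\langle\Phi_0|F|\Phi_0\rangle=e^{-2\lambda^2}\langle\beta|F|\beta\rangle$. Setting $W=1$ in Eq. (B2) shows that $\langle\beta|F|\beta\rangle=C_{\rm off}$. This proves Eq. (7).

## Appendix D: Deriving the Violation under Noise

It remains to bound the noise average of $\langle\Phi_0|F|\Phi_0\rangle$.

Split $\Phi_0=\Phi_<+\Phi_>$, where $\Phi_<$ contains the terms with $n+l\le n_c$. Replacing $\Phi_0$ by $\Phi_<$ changes the expectation of $F$ by at most $2\|\Phi_>\|$. The sum $n+l$ is Poisson with mean $\alpha^2$, so $\|\Phi_>\|^2$ has mean $q$. The average change is therefore at most $2\sqrt q$.

By Eq. (A1),

$$b_n=(-1)^ne^{-i(\xi+\pi u)}\,\lambda\sum_iw_is_i\sin\phi_i\,e^{-i[\xi_i+\pi(n+u)\delta_i]}.$$

Consider the quadrature $X=ie^{i(\xi+\pi u)}a+{\rm h.c.}$ In the state $|{-ib_n}\rangle$ it is Gaussian, with unit variance and mean $2(-1)^nr_n$, where

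$$r_n=\lambda\sum_iw_iY_i,\qquad Y_i=s_i\sin\phi_i\cos[\xi_i+\pi(n+u)\delta_i].$$

The collective angle $\xi$ has dropped out.

Let $\Phi_e$ and $\Phi_o$ be the even-$n$ and odd-$n$ parts of $\Phi_<$. The operator $F$ connects only opposite parities and commutes with $X$. Hence, for any $y>0$,

$$\begin{aligned}|\langle\Phi_<|F|\Phi_<\rangle|&\le2\,\big|\langle e^{-yX}\Phi_e|F|e^{yX}\Phi_o\rangle\big|\\&\le\|e^{-yX}\Phi_e\|^2+\|e^{yX}\Phi_o\|^2=\sum_{n\le n_c-l}c_n^2\,e^{2y^2-4yr_n}.\end{aligned} \tag{D1}$$

We now average over $s_i$ and $\xi_i$ at fixed losses. The $Y_i$ are independent and lie in $[-1,1]$, with means $p_ie^{-\Gamma_i}\sin\phi_i\cos[\pi(n+u)\delta_i]$. Since $n+u\le n_c$ and $1-\cos x\le x^2/2$, we have $\langle r_n\rangle\ge\lambda\mu$.

Hoeffding's lemma [21] states that $\langle e^{c(Y-\langle Y\rangle)}\rangle\le e^{c^2/2}$ for any real $c$ and any random variable $Y\in[-1,1]$. Applying it to each $Y_i$ with $c=-4y\lambda w_i$ gives

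$$\big\langle e^{2y^2-4yr_n}\big\rangle\le\exp\big[2y^2(1+\epsilon)-4y\lambda\mu\big].$$

We choose $y=\lambda\mu/(1+\epsilon)$ and use $\sum_nc_n^2=1$. Including the truncation error and Eq. (C3), the fully averaged correlation satisfies

$$|C_{\rm on}|\le\exp\!\Big(-\frac{2\lambda^2\mu^2}{1+\epsilon}\Big)+2\sqrt q+2\epsilon\Big(1+\tfrac23\lambda^2\Big). \tag{D2}$$

Equations (1), (6) and (D2) give Eq. (10).

## Appendix E: Superpositions of $d$ Branches

Now $\theta_i=2\pi(1+\delta_i)/d$. The conditional mean of $Q$ is still a function of $x+\arg z_1$ bounded by one, so Eqs. (B2) and (C3) hold with the corresponding $F$. Fix $d$, the loss and $m>0$. We choose the remaining parameters in three steps.

First, $P_{\rm off}(+)$ depends only on $\beta$ and $d$, and it tends to one as $\beta\to\infty$. This fixes $\alpha$.

Second, suppose that $\sigma_\chi=0$, so that $b_n=b_0e^{-2\pi in/d}$. Expanding the radiated field in Fock states $|j\rangle$ gives

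$$\Phi_0=\sum_j\langle j|{-ib_0}\rangle\,|\beta e^{-2\pi ij/d}\rangle|\psi\rangle|j\rangle.$$

In the $j$-th term, the relative phase of the two readings is shifted by $2\pi j/d$. The $d$ shifted acceptance windows tile the circle, so their probabilities sum to one. The variable $j$ is Poisson with mean $|b_0|^2$, and $j\bmod d$ becomes uniform as $|b_0|\to\infty$. The acceptance probability computed from $\Phi_0$ then tends to $1/d$. By Chebyshev's inequality, $|b_0|\ge\lambda m/2$ except with probability at most $4/(m^2N_e)$. This fixes $\lambda$.

Third, a nonzero $\sigma_\chi$ moves each $b_n$ by at most $2\pi\lambda(n+l)\sigma_\chi/d$. Coherent states are uniformly continuous in norm on $|b|\le\lambda$, and the distribution of $n+l$ does not depend on $N$. The average change in $\Phi_0$ therefore vanishes as $\sigma_\chi\to0$, uniformly in $N$.

The error in Eq. (C3) vanishes as $N_e\to\infty$. Hence, for every $v<1-1/d$, there exist $\alpha$, $\lambda$, $\sigma_0>0$ and $N_0$ such that $V\ge v$ whenever $\sigma_\chi\le\sigma_0$ and $N_e\ge N_0$.

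## Appendix F: Entanglement Depth

Let $\psi$ be a pure state that factorises into groups of at most $k$ qubits. Set $b=\langle\psi|B|\psi\rangle$, so that $|b|\le\lambda$, and let $D=(B-b)a^\dagger+{\rm h.c.}$ For a coherent state $|\zeta\rangle$, the vector $(a^\dagger-\zeta^*)|\zeta\rangle$ is normalised and orthogonal to $|\zeta\rangle$. Hence

$$\|D|\psi,\zeta\rangle\|^2=\|(B-b)\psi\|^2+{\rm Var}_\psi(\zeta^*B+\zeta B^\dagger).$$

Both terms are additive over the groups. For one group $K$, the variance is at most $|\zeta|^2\tau^2(\sum_Kg_i)^2$. The first term is at most $\langle B_K^\dagger B_K\rangle$, where $B_K$ is the part of $B$ acting on $K$. The two-qubit inequality $\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y\le1-\sigma_z\otimes\sigma_z$ gives

$$\frac{B_K^\dagger B_K}{\tau^2}\le\sum_Kg_i^2+\frac14\Big(\sum_Kg_i\Big)^2-\frac14\Big(\sum_Kg_i\sigma_z^{(i)}\Big)^2.$$

We drop the last term, use $(\sum_Kg_i)^2\le k\sum_Kg_i^2$, and sum over the groups to find

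$$\|D|\psi,\zeta\rangle\|^2\le\epsilon\,\big(1+k/4+k|\zeta|^2\big).$$

The path of unit vectors $e^{it(Ba^\dagger+B^\dagger a)}|\psi,-itb\rangle$, with $0\le t\le1$, has speed $\|D|\psi,-itb\rangle\|$. Its length is therefore at most

$$\Lambda=\sqrt{\epsilon\,(1+k/4+k\lambda^2/3)}.$$

We claim that $\mathcal A\le\Lambda$. This is trivial if $\Lambda\ge\pi/2$. Otherwise the endpoints of the path have overlap at least $\cos\Lambda$, that is, $|\langle\psi,-ib|W|\psi,0\rangle|\ge\cos\Lambda$. The states $W|\psi,0\rangle$ and $|\psi,-ib\rangle$ give the "on" and "off" statistics of any later measurement of the qubits. By the Cauchy–Schwarz inequality,

$$\cos\mathcal A=\sum_{Q=\pm}\sqrt{P_{\rm on}(Q)P_{\rm off}(Q)}\ \ge\ \cos\Lambda.$$

The sum is jointly concave in the two distributions, so the inequality survives mixing over $\psi$ and averaging over $z_1$. Finally, $|V|\le\mathcal A$ because $\arcsin\sqrt P$ has slope at least one. This proves Eq. (11).

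## Appendix G: Inhomogeneity from Physical Implementation

Place the qubits symmetrically about the antinode, so that $g_i\propto\cos x_i$ and $\chi_i\propto\cos^2x_i$, with $x_i=\pi r_q[i-(N+1)/2]/L_x$. For $N\le L_x/4r_q$, we have $x_0=\pi Nr_q/2L_x\le\pi/8$.

On this grid, $x^2$ has mean at most $x_0^2/3$ and variance at most $4x_0^4/45$. As functions of $x^2$, the quantities $\cos^2x$ and $\cos x$ have Lipschitz constants $1$ and $1/2$. Let $\chi$ be the mean of the $\chi_i$. Since $w_i\le1/[N(1-x_0^2/6)]$,

$$\sigma_\chi\le\frac{2x_0^2/\sqrt{45}}{(1-x_0^2/3)\sqrt{1-x_0^2/6}}<0.05.$$

In the same way, $\sigma_g^2/\langle g\rangle^2<6\times10^{-4}$. This gives $N_e\ge0.999N$, and $m\ge0.999$ for the rotation angles $\phi_i=\pi g_i/2\langle g\rangle$.

Choose $\alpha^2=\beta^2=\lambda^2=1.5$ and $n_c=5$, so that $\mu>0.69$ and $\sqrt q<0.067$. For every $N\ge142$ we have $\epsilon<0.043$, and Eq. (10) gives

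$$V>\tfrac12(0.776-0.255)-0.067-0.086>0.10,$$

as used in Table II.
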